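\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{times}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem*{reg*}{Interior Regularity}
\newtheorem*{smp*}{Strong Maximum Principle}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathbb A}
\newcommand{\bu}{\mathbf u}
\newcommand{\bz}{\mathbf z}

\begin{document}

\title{A short proof of the phase transition between two-component and
three-component ground states of spin-1 Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lin and Chern proved that the ground state of a trapped antiferromagnetic
spin-1 condensate has two components when the quadratic Zeeman energy is
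below a positive critical value, and three components when it is above
that value. We give a short proof of their theorem under the same
assumptions. Completing squares around a two-component minimizer shows
that mass in the zero component costs at least a fixed amount of energy
per unit. This amount is positive because the lowest eigenvalue of a
Schr\"odinger operator is strictly concave in the potential.
\end{abstract}

\tableofcontents

\section{Introduction}

In the mean-field theory of Ho \cite{Ho} and Ohmi and Machida \cite{OM},
an optically trapped spin-1 Bose-Einstein condensate has a wave function
$\Psi=(\psi_1,\psi_0,\psi_{-1})$, with one entry for each hyperfine state.
Suppose that the spin interaction is antiferromagnetic and that the
magnetization is fixed. Computations \cite{LB} and experiments \cite{Jacob}
show that $\psi_0$ is absent from the ground state in a weak magnetic field,
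and appears once the field passes a threshold.

Lin and Chern established the absence of $\psi_0$ at zero field in
\cite{LC1}, and the existence of the threshold in \cite{LC2}. The hard part
of \cite{LC2} is that the threshold is positive. There, an inequality
obtained by redistributing mass among the components is applied to a
sequence of ground states whose fields tend to zero. This requires strong
convergence of the sequence, convergence of its Lagrange multipliers,
uniform decay and uniform convergence. It also requires the pointwise
inequality $|\psi_{-1}|<|\psi_1|$, which is derived from the monotonicity
of the ground-state energy in the magnetization.

In this paper all of these steps are replaced by a single energy
inequality, Proposition \ref{prop:key}, which holds for every admissible
state. It also gives the uniqueness of the two-component ground state and
a spectral lower bound for the threshold.

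The tools are familiar ones. Expanding a Gross-Pitaevskii energy around a
positive solution, which is the lowest eigenfunction of its own mean-field
operator, is standard; see Canc\`es, Chakir and Maday \cite{CCM}, and
\cite{AHPS} for the eigenvalue property in mixtures. The closest precedent
for the present system is due to Chern, Chou and Shieh
\cite[Section 3.2]{CCS}. They find the two-component regime by completing
squares in the Thomas-Fermi approximation on a bounded domain, where the
kinetic energy and the trap are absent. What we add is the observation that,
in the full model, the operator acting on $\psi_0$ is the average of those
acting on $\psi_1$ and $\psi_{-1}$, so that concavity produces a gap.

\subsection{Mean-field model}

All integrals are taken over $\R^3$. In the units of \cite{LC2}, the energy
of $\Psi$ is
\[
\int\Big\{|\nabla\Psi|^2+V|\Psi|^2+c_n|\Psi|^4+c_s|\mathbf F(\Psi)|^2
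+q\big(|\psi_1|^2+|\psi_{-1}|^2\big)\Big\}\,dx,
\]
where the spin density $\mathbf F(\Psi)$ satisfies
\[
|\mathbf F(\Psi)|^2=\big(|\psi_1|^2-|\psi_{-1}|^2\big)^2
+2\big|\overline{\psi_1}\psi_0+\overline{\psi_0}\psi_{-1}\big|^2 .
\]
Here $V$ is the trap, $c_n$ and $c_s$ are coupling constants, and $q$ is the
quadratic Zeeman energy, which measures the strength of the field. The mass
$\int|\Psi|^2\,dx=1$ and the magnetization
$\int(|\psi_1|^2-|\psi_{-1}|^2)\,dx=M$ are prescribed. The linear Zeeman
energy is constant under these constraints and has been dropped.

\subsection{Reduced model for ground states}

Let $u_j=|\psi_j|$. When $c_s>0$, replacing $\Psi$ by $(u_1,u_0,-u_{-1})$
does not raise the energy. As in \cite{LC2}, we therefore work with triples
$\bu=(u_1,u_0,u_{-1})$ of nonnegative functions. Write
\[
n_\bu=u_1^2+u_0^2+u_{-1}^2,\qquad m_\bu=u_1^2-u_{-1}^2 .
\]
A \emph{ground state} is a minimizer of
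\begin{equation}\label{energy}
\begin{aligned}
\E[\bu,q]=\int\Big\{&\sum_{j=-1}^1|\nabla u_j|^2+Vn_\bu
+c_nn_\bu^2+c_sm_\bu^2\\
&+2c_su_0^2(u_1-u_{-1})^2+q(u_1^2+u_{-1}^2)\Big\}\,dx
\end{aligned}
\end{equation}
under the constraints
\begin{equation}\label{constraints}
\int n_\bu\,dx=1,\qquad \int m_\bu\,dx=M .
\end{equation}

\subsubsection{Assumptions}

The hypotheses are those of the main theorem of \cite{LC2}.
\begin{enumerate}[label={(A\arabic*)}]
\item\label{A1} The trap $V$ is nonnegative and locally bounded, and
$V(x)\to\infty$ as $|x|\to\infty$.
\item The constants $c_n$ and $c_s$ are positive.
\item $q\ge0$ and $0<M<1$.
\end{enumerate}

\subsection{Main theorem}

Call $\bu$ a \emph{2C state} if $u_0$ is its only identically vanishing
component, and a \emph{3C state} if no component vanishes identically.

\begin{thm}[Lin and Chern \cite{LC2}]\label{thm:main}
Fix $0<M<1$. Ground states exist for every $q\ge0$, and there is a number
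$q_c(M)\in(0,\infty)$ with the following properties.
\begin{enumerate}[label={\upshape(\roman*)}]
\item If $0\le q<q_c(M)$, there is exactly one ground state, and it is a
2C state.
\item If $q>q_c(M)$, all ground states are 3C states.
\end{enumerate}
\end{thm}

Section \ref{sec:prelim} contains the standard facts that we need, with the
routine existence proofs left to the appendix. The energy inequality is
proved in Section \ref{sec:gap}. Section \ref{sec:transition} deduces the
theorem and ends with two comments on $q_c(M)$. No result of \cite{LC1} or
\cite{LC2} is assumed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Let $X$ be the Hilbert space of real functions $f\in H^1(\R^3)$ with
\[
\|f\|_X^2\coloneqq\int\big\{|\nabla f|^2+(1+V)f^2\big\}\,dx<\infty .
\]
By the Sobolev inequality, $X\subset L^4\cap L^6$. The admissible classes
are
\begin{align*}
\A_M&=\{\bu\in X^3 \mid u_j\ge0 \text{ for all } j,
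\text{ and \eqref{constraints} holds}\},\\
\A_M^{two}&=\{\bu\in\A_M\mid u_0\equiv0\}.
\end{align*}
Put $\tau(\bu)=\int u_0^2\,dx$. The constraints \eqref{constraints} are
equivalent to
\begin{equation}\label{masses}
\int u_j^2\,dx=\frac{1+jM-\tau(\bu)}2\qquad(j=\pm1).
\end{equation}
Each value of $\tau$ in $[0,1-M]$ occurs in $\A_M$, as one sees by taking
three multiples of one function. Moreover,
\begin{equation}\label{zeeman}
\E[\bu,q]=\E[\bu,0]+q-q\,\tau(\bu)\qquad(\bu\in\A_M).
\end{equation}

\subsection{Basic properties}

Equations are understood weakly, with test functions in $X$. We use two
classical results \cite[Theorems 8.8 and 8.19]{GT}.

\begin{reg*}
If $f\in H^1(\R^3)$ and $\Delta f\in L^2_{loc}$, then $f\in H^2_{loc}$.
In particular, $f$ is continuous.
\end{reg*}

\begin{smp*}
Let $U$ be locally bounded, and let $f\in H^1(\R^3)$ be continuous and
nonnegative. If $-\Delta f+Uf\ge0$, then $f\equiv0$ or $f>0$ everywhere.
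\end{smp*}

\noindent
(The sign condition on $U$ in \cite{GT} is met by replacing $U$ with $|U|$.)
The positivity argument in the next lemma is the one in
\cite[Corollaries 2.2 and 2.3]{LC2}.

\begin{lem}\label{lem:basic}
The functional $\E[\cdot,q]$ attains its minimum on $\A_M$ and on
$\A_M^{two}$. In either case, every minimizer $\bu$ is continuous, has
$u_1>0$ and $u_{-1}>0$, and for some $\mu,\lambda\in\R$ satisfies
\begin{equation}\label{EL}
\big(-\Delta+V+2c_nn_\bu+2jc_sm_\bu+q\big)u_j+2c_su_0^2(u_j-u_{-j})
=(\mu+j\lambda)u_j
\end{equation}
for $j=\pm1$.
\end{lem}

\begin{proof}
Existence is proved in the appendix. Taking absolute values of the
components of a real triple preserves \eqref{constraints} and does not raise
\eqref{energy}. Hence $\bu$ remains a minimizer when the sign conditions
are removed. Since $0<M<1$, at least two components of $\bu$ are nonzero,
so the gradients $2(u_1,u_0,u_{-1})$ and $2(u_1,0,-u_{-1})$ of the
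constraints are linearly independent. The Lagrange multiplier rule gives
\eqref{EL} and
\[
\big(-\Delta+V+2c_nn_\bu+2c_s(u_1-u_{-1})^2\big)u_0=\mu u_0 ,
\]
the latter being trivial in the case of $\A_M^{two}$. The cubic terms belong
to $L^2$ because $X\subset L^6$, so $\bu$ is continuous by interior
regularity.

Equation \eqref{EL} now has the form
$(-\Delta+U_j)u_j=2c_su_0^2u_{-j}\ge0$ with $U_j$ locally bounded. Thus each
of $u_1,u_{-1}$ is either positive or identically zero. As $M>0$, we have
$u_1>0$. If $u_{-1}\equiv0$, the equation with $j=-1$ says that
$u_0^2u_1\equiv0$. Then $u_0\equiv0$ and $M=1$, which is excluded.
\end{proof}

For a continuous real function $W\in L^2(\R^3)$, define
\[
Q_W(f)=\int\big\{|\nabla f|^2+(V+W)f^2\big\}\,dx,\qquad
e(W)=\inf_{f\in X,\ \|f\|_2=1}Q_W(f).
\]
We recall the usual description of the lowest eigenvalue $e(W)$.

\begin{lem}\label{lem:linear}
The infimum $e(W)$ is attained by a positive function, and every minimizer
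$\varphi$ solves $(-\Delta+V+W)\varphi=e(W)\varphi$. If a positive $f\in X$
solves $(-\Delta+V+W)f=\nu f$, then $\nu=e(W)$.
\end{lem}

\begin{proof}
A minimizer $\varphi$ exists by the appendix, and the stated equation is its
Euler-Lagrange equation. We may replace $\varphi$ by $|\varphi|$, which is
then positive by interior regularity and the strong maximum principle.
Testing the equation for $f$ with $\varphi$, and the equation for $\varphi$
with $f$, gives $(\nu-e(W))\int f\varphi\,dx=0$. The integral is positive.
\end{proof}

\section{A Spectral Gap and an Energy Inequality}\label{sec:gap}

Fix a minimizer $\bz=(z_1,0,z_{-1})$ of $\E[\cdot,0]$ on $\A_M^{two}$. By
\eqref{zeeman}, it minimizes $\E[\cdot,q]$ on $\A_M^{two}$ for every $q$.
For $j=1,0,-1$, set
\[
W_j=2c_nn_\bz+2jc_sm_\bz,\qquad Q_j=Q_{W_j},\qquad e_j=e(W_j).
\]
These potentials are continuous and square integrable. By Lemma
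\ref{lem:basic}, $z_j$ is a positive eigenfunction of $-\Delta+V+W_j$ for
$j=\pm1$, so its eigenvalue is $e_j$ by Lemma \ref{lem:linear}. Therefore,
for $j=1,0,-1$ and all $f\in X$,
\begin{equation}\label{rayleigh}
Q_j(f)\ge e_j\int f^2\,dx,\qquad\text{with equality for } f=z_j .
\end{equation}
(The equality is trivial for $z_0=0$.)

\begin{lem}\label{lem:gap}
The number $\gamma\coloneqq e_0-\frac12(e_1+e_{-1})$ is positive.
\end{lem}

\begin{proof}
Let $\varphi>0$ be a normalized minimizer for $e_0$. Since
$W_0=\frac12(W_1+W_{-1})$,
\[
e_0=\tfrac12\big(Q_1(\varphi)+Q_{-1}(\varphi)\big)\ge\tfrac12(e_1+e_{-1}).
\]
In case of equality, $\varphi$ is a minimizer for both $e_1$ and $e_{-1}$.
Subtracting the two eigenvalue equations gives
$4c_sm_\bz\varphi=(e_1-e_{-1})\varphi$, so $m_\bz$ is constant on $\R^3$.
This is impossible, because its integral $M$ is finite and nonzero.
\end{proof}

\begin{prop}\label{prop:key}
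Every $\bu\in\A_M$ satisfies
\begin{equation}\label{key}
\E[\bu,0]-\E[\bz,0]\ \ge\ \gamma\,\tau(\bu)+D(\bu),
\end{equation}
where
$D(\bu)=\int\big\{c_n(n_\bu-n_\bz)^2+c_s(m_\bu-m_\bz)^2\big\}\,dx$.
\end{prop}

\begin{proof}
Observe that $\sum_jW_ju_j^2=2c_nn_\bz n_\bu+2c_sm_\bz m_\bu$. Completing
the squares in \eqref{energy} thus gives
\begin{equation}\label{identity}
\E[\bu,0]=\sum_{j=-1}^1Q_j(u_j)+D(\bu)
+2c_s\int u_0^2(u_1-u_{-1})^2\,dx-K,
\end{equation}
where $K=\int(c_nn_\bz^2+c_sm_\bz^2)\,dx$. Subtract the same identity for
$\bz$, discard the nonnegative integral, and use \eqref{rayleigh}:
\[
\E[\bu,0]-\E[\bz,0]\ge\sum_{j=-1}^1e_j\int(u_j^2-z_j^2)\,dx+D(\bu).
\]
By \eqref{masses}, the integral in this sum equals $\tau(\bu)$ for $j=0$ and
$-\tau(\bu)/2$ for $j=\pm1$. The sum is therefore $\gamma\,\tau(\bu)$.
\end{proof}

\section{The Phase Transition}\label{sec:transition}

\subsection{Proof of the Main Theorem}

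Ground states exist by Lemma \ref{lem:basic}. We define the critical value
as the least energy cost per unit of mass in the zero component:
\begin{equation}\label{qc}
q_c(M)=\inf\left\{\frac{\E[\bu,0]-\E[\bz,0]}{\tau(\bu)}\ \middle|\
\bu\in\A_M,\ \tau(\bu)>0\right\}.
\end{equation}
By \eqref{zeeman}, for $\bu\in\A_M$,
\begin{equation}\label{compare}
\E[\bu,q]-\E[\bz,q]=\E[\bu,0]-\E[\bz,0]-q\,\tau(\bu).
\end{equation}
Three claims complete the proof.

\begin{claim}
$0<\gamma\le q_c(M)<\infty$.
\end{claim}

\begin{proof}
The set in \eqref{qc} is nonempty, and \eqref{key} bounds its elements below
by $\gamma$, which is positive by Lemma \ref{lem:gap}.
\end{proof}

\begin{claim}
If $0\le q<q_c(M)$, the 2C state $\bz$ is the only ground state.
\end{claim}

\begin{proof}
Let $\bu\in\A_M$ with $\bu\ne\bz$. If $\tau(\bu)>0$, then \eqref{compare} is
at least $(q_c(M)-q)\tau(\bu)>0$. If $\tau(\bu)=0$, then \eqref{compare} is
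at least $D(\bu)$ by \eqref{key}. In this case $D(\bu)>0$, since an element
of $\A_M^{two}$ is determined by $n_\bu$ and $m_\bu$ through
$u_{\pm1}^2=(n_\bu\pm m_\bu)/2$.
\end{proof}

\begin{claim}
If $q>q_c(M)$, every ground state is a 3C state.
\end{claim}

\begin{proof}
By \eqref{qc} and \eqref{compare}, some element of $\A_M$ has energy less
than $\E[\bz,q]$, which is the minimum over $\A_M^{two}$. Hence every ground
state has $u_0\not\equiv0$. Its other two components are positive by Lemma
\ref{lem:basic}.
\end{proof}

\subsection{Some additional issues}

The following comments are not needed for Theorem \ref{thm:main}.

\subsubsection{Spectral bounds for $q_c(M)$}

The integral discarded from \eqref{identity} leads to an upper bound of the
same form as $\gamma$. With $W_*=W_0+2c_s(z_1-z_{-1})^2$, we have
\[
e(W_0)\ \le\ q_c(M)+\tfrac12(e_1+e_{-1})\ \le\ e(W_*).
\]
The first inequality is Claim 1. For the second, let $f>0$ be a normalized
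minimizer for $e(W_*)$, and for $0<t<1-M$ put
\[
\bu^t=\Big(\sqrt{1-\tfrac t{1+M}}\;z_1,\ \sqrt t\,f,\
\sqrt{1-\tfrac t{1-M}}\;z_{-1}\Big).
\]
(A special choice of $f$ gives the perturbation used in
\cite[Section 4.2.1]{LC2}.) Then $\bu^t\in\A_M$, $\tau(\bu^t)=t$ and
$D(\bu^t)=O(t^2)$. By \eqref{identity} and \eqref{rayleigh},
\[
\E[\bu^t,0]-\E[\bz,0]
=t\big(Q_{W_*}(f)-\tfrac12(e_1+e_{-1})\big)+O(t^2).
\]
Dividing by $t$ and letting $t\to0$ gives the bound.

\subsubsection{The critical value itself}

At $q=q_c(M)$, the difference \eqref{compare} is still nonnegative on
$\A_M$, so $\bz$ is a ground state. Any other ground state is a 3C state
that attains the infimum \eqref{qc}. Whether such a state can exist is left
open in \cite{LC2}, and we do not decide it here.

\section*{Appendix: Existence of minimizers}

We first check that $X$ embeds compactly in $L^2\cap L^4$. By \ref{A1},
\[
\int_{|x|>R}f^2\,dx\le\frac{\|f\|_X^2}{1+\inf_{|x|>R}V}\longrightarrow0
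\qquad(R\to\infty),
\]
uniformly on bounded subsets of $X$. Together with Rellich's theorem on
balls, this gives compactness in $L^2$. Compactness in $L^4$ follows from
$\|f\|_4\le C\|f\|_2^{1/4}\|\nabla f\|_2^{3/4}$.

Each of the functionals $\E[\cdot,q]$ and $Q_W$ is the sum of the squared
norm of $X^3$ or $X$ and a functional continuous in the norm of
$L^2\cap L^4$. Both are therefore weakly sequentially lower semicontinuous.
The sets $\A_M$, $\A_M^{two}$ and $\{f\in X\mid\|f\|_2=1\}$ are nonempty,
and are weakly sequentially closed by the compact embedding. On these sets,
\[
\E[\bu,q]\ge\sum_{j=-1}^1\|u_j\|_X^2-1,\qquad
Q_W(f)\ge\|f\|_X^2-1-C^2\|W\|_2\|f\|_X^{3/2}.
\]
Thus the infima are finite and minimizing sequences are bounded. A weak
limit of a subsequence is a minimizer. \qed

\end{document}
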